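\documentclass[aps,twocolumn,prb]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Exact localization length of massless two-dimensional Dirac electrons in correlated one-dimensional Gaussian potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the localization of massless two-dimensional Dirac electrons in a one-dimensional Gaussian scalar potential with a general correlation function. A proportional, weaker vector potential and an independent stationary background are also allowed. We express the inverse localization length $1/\xi$ as an integral over length of the averaged square of the transmission amplitude, and control this average by a complex shift of the Gaussian field. For positively correlated disorder, we obtain a sharp lower bound on $\xi$ that holds at every energy, angle and disorder strength. If the power spectrum of the disorder does not vanish at zero wave number, we prove that the generalized Klein condition is necessary as well as sufficient for delocalization. Under the same assumption and without background, we obtain $\xi$ at all parameter values as an explicit convergent series with a geometric error bound. For long-range correlations, the ordinary expansion about the Klein angle has an infinite radius of convergence. We also derive the strong disorder law with an explicit remainder. It shows that $\xi$ grows linearly with the disorder amplitude when the variance is finite, in contrast to the quadratic growth found for white noise.
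\end{abstract}

\maketitle

\section{Introduction}

Interference between multiply scattered waves localizes the states of most one-dimensional (1D) disordered systems.\cite{anderson} The associated decay length is known exactly for only a few kinds of disorder, nearly all of them without spatial correlations. Realistic potentials are correlated, and most of what is known about them comes from weak disorder expansions or simulations.\cite{ikm}

Massless Dirac electrons in a potential that varies along one direction are of special interest, because Klein tunneling\cite{katsnelson} forbids backscattering at normal incidence. The resulting delocalization was studied in Refs.~\onlinecite{zhu,bliokh}. In Ref.~\onlinecite{zhao}, weak disorder formulas were derived for random superlattices, and additional delocalization resonances were found at oblique angles. In Ref.~\onlinecite{fang}, the localization length $\xi$ was found to increase again when the disorder becomes strong. The conductance of such samples was studied in Refs.~\onlinecite{titov,sanjose}.

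Our starting point is the work of Kim and Kim,\cite{kk} who considered $\delta$-correlated scalar and vector potentials that are either independent (Model I) or proportional (Model II). They identified the angles of complete delocalization from the wave impedance, derived expressions for $\xi$ at weak and strong disorder, and treated intermediate disorder numerically.

For $\delta$-correlated disorder, more is known. Closed solutions for 1D Dirac equations appear in Refs.~\onlinecite{hayn,bocquet,bartosch}, and Comtet, Luck, Texier and Tourigny\cite{cltt} obtained the Lyapunov exponent of the general $2\times2$ white noise problem in terms of hypergeometric functions. Localization has been proved for Dirac operators with independent random cells\cite{zalczer} and with isotropic white noise.\cite{dumaz} These approaches use the independence of disjoint segments.

The results for correlated disorder are more limited. A dichotomous potential was treated for pseudospin-1 particles in Ref.~\onlinecite{kk2}. A perturbative treatment of the transverse momentum was used to explain supercollimation in Ref.~\onlinecite{choi}. Eleuch and Hilke\cite{eleuch} proposed a formula for the Schr\"odinger equation with arbitrary correlations. It contains an averaged phase factor similar to the first term of our series, but it rests on an approximation to the wave equation. Kotani theory\cite{kotani,sadel} gives a finite $\xi$ only for almost every energy, and criteria that apply at a given energy\cite{ledrappier} need sufficient independence between past and future. We know of no exact expression for $\xi$ that applies to a general Gaussian covariance.

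In this paper, we derive such an expression, first as an integral [Eq.~(\ref{eq:exact})] and then as a convergent series with explicit coefficients [Eqs.~(\ref{eq:omega}) and (\ref{eq:series})]. We also obtain a sharp bound on $\xi$ [Eq.~(\ref{eq:bound})], the converse of the delocalization conditions of Ref.~\onlinecite{kk}, and the strong disorder law with a remainder [Eq.~(\ref{eq:strong})]. No Markov property is needed, and the correlations may have infinite range.

Two classical tools are used. One is invariant imbedding with respect to both ends of the sample.\cite{bellman} The other is the translation of a Gaussian measure\cite{cameron} in an imaginary direction. Related contour deformations have been used for spin correlations\cite{mcbryan} and for the density of states.\cite{lloyd,cfs} The point here is that they combine well for the Dirac equation. The amplitude $t^2$, unlike $|t|^2$, is holomorphic in the potential, and an imaginary potential damps it by an amount that can be bounded independently of the angle and energy.

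Section~\ref{sec:model} defines the model. Section~\ref{sec:iim} contains the integral formula and the bound. The delocalization condition is proved in Sec.~\ref{sec:deloc}, and the series and the strong disorder laws are derived in Sec.~\ref{sec:form}. We discuss the dependence on the physical parameters in Sec.~\ref{sec:res} and state the limits of the results in Sec.~\ref{sec:conc}.

\section{Model}
\label{sec:model}

We set $\hbar=v_F=1$ and write $A=eA_y$. An electron with energy $E=k$ and transverse wave number $q=k\sin\theta$ obeys
\begin{equation}
\frac{d\psi}{dx}=(\beta\sigma_z+i\epsilon\sigma_x)\psi,\quad
\epsilon=E-U,\quad \beta=q+A.
\label{eq:dirac}
\end{equation}
Our $\epsilon$ and $\beta$ are $k$ times those of Ref.~\onlinecite{kk}. In the region $0\le x\le L$, we take
\begin{equation}
U=U_0+U_b+W,\qquad A=A_0+A_b+fW,
\end{equation}
with constants $U_0$, $A_0$ and $|f|<1$. The field $W(x)$ is stationary and Gaussian with zero mean. The background $(U_b,A_b)$ is a stationary pair of fields independent of $W$. It need not be Gaussian or mixing. For example, it may be a periodic superlattice with a uniformly distributed origin.

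We remove $W$ from $\beta$ by the Lorentz boost\cite{lukose} $\psi\to\exp(\frac12\sigma_y\,{\rm artanh}f)\psi$, which replaces $(\epsilon,\beta)$ by $(\epsilon+f\beta,\beta+f\epsilon)/\sqrt{1-f^2}$. From now on, $\epsilon$ and $\beta$ denote the transformed functions,
\begin{equation}
\epsilon=\epsilon_0-u(x)-w(x),\qquad \beta=\beta_0+a(x).
\end{equation}
Here $w=\sqrt{1-f^2}\,W$, the pair $(u,a)$ is the transformed background, and
\begin{align}
\epsilon_0&=[E-U_0+f(q+A_0)]/\sqrt{1-f^2},\nonumber\\
\beta_0&=[q+A_0+f(E-U_0)]/\sqrt{1-f^2}.
\end{align}
We treat $\epsilon_0$ and $\beta_0$ as independent parameters.

The integrals of $u$ and $w$ are assumed to be continuous, which allows white noise. The field $a$ is assumed to have finite variance and to be continuous in mean square. We also allow an independent Gaussian white noise with correlator $g\delta(x-x')$, in the Stratonovich sense, to be added to $\beta$. The symbol $\beta(x)$ always denotes the part with finite variance.

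Let $K(x)=\langle w(0)w(x)\rangle$, and let $S(p)$ be the power spectrum, normalized so that $K=s_0\delta$ corresponds to $S=s_0$. Model I of Ref.~\onlinecite{kk} is the case $f=0$, $K=kg_u\delta$, $g=kg_a$. Model II with $|f|<1$ is the case $K=(1-f^2)kg_u\delta$, $g=0$.

We define the variance of the accumulated phase and the associated dephasing length by
\begin{equation}
V(X)=\Big\langle\Big(\int_0^Xw\,dx\Big)^2\Big\rangle,\quad
\ell=\int_0^\infty e^{-2V(X)}dX .
\end{equation}
Each result below uses one of two conditions.

\emph{Condition A.} The function $V$ is absolutely continuous and nondecreasing, and $\ell<\infty$. Since $V'(X)=2\int_0^XK\,dx$, this holds for every nonzero covariance $K\ge0$.

\emph{Condition B.} The number $s_0=\liminf_{p\to0}S(p)$ is positive, possibly infinite. Here $S$ is the density of the absolutely continuous part of the spectrum. No lower bound is imposed away from $p=0$, so band-limited disorder is included.

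White noise and exponential, Gaussian and positive power-law covariances satisfy both conditions. The localization length is defined through the transmittance $T$ by $1/\xi=-\lim_{L\to\infty}\langle\ln T\rangle/L$.

\section{Invariant imbedding method}
\label{sec:iim}

\subsection{Imbedding from both ends}

We begin with $g=0$. The amplitudes $\phi_\pm=\psi_A\pm\psi_B$ satisfy
\begin{equation}
\frac{d\phi}{dx}={\cal G}\phi,\qquad
{\cal G}=\begin{pmatrix}i\epsilon&\beta\\ \beta&-i\epsilon\end{pmatrix}.
\end{equation}
A singular real part of $\epsilon$ can be removed by extracting the phases $\exp(\pm i\int\re\epsilon)$. The formulas below therefore hold, in integrated form, for white $u$ and $w$ as well.

Let $M(y,x)$ be the transfer matrix from $y$ to $x>y$, and put
\begin{equation}
t=\frac1{M_{22}},\qquad r=\frac{M_{12}}{M_{22}},\qquad \tilde r=\frac{M_{21}}{M_{22}}.
\end{equation}
For real potentials, $T=|t(0,L)|^2$ is the transmittance between heavily doped leads.\cite{tworzydlo} Other leads with propagating modes, and the boost, multiply $M$ by fixed current-conserving matrices. Since $1/|t|\le\|M\|\le2/|t|$, they change $\ln T$ by a bounded amount and do not affect $\xi$.

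From $\partial_xM={\cal G}(x)M$, $\partial_yM=-M{\cal G}(y)$ and $\det M=1$, we obtain
\begin{align}
\partial_xt&=[i\epsilon(x)-\beta(x)r]\,t,\label{eq:t}\\
\partial_yr&=-\beta(y)t^2,\qquad \partial_x\tilde r=\beta(x)t^2,\label{eq:r}\\
-\partial_y\tilde r&=\beta(y)(1-\tilde r^2)+2i\epsilon(y)\tilde r .\label{eq:ric}
\end{align}
Equations (\ref{eq:t}) and (\ref{eq:r}) give, for each realization,
\begin{align}
t(y,x)&=\exp\Big[i\int_y^x\epsilon\,dx'-F(y,x)\Big],\label{eq:tF}\\
F(y,x)&=\int_y^x\beta(x')\,r(y,x')\,dx'\nonumber\\
&=\int_y^x\!dx'\!\int_y^{x'}\!dy'\,\beta(x')\beta(y')\,t^2(y',x').\label{eq:F}
\end{align}
In particular, $-\ln T=2\re F(0,L)$.

We shall need complex potentials for which
\[
d(x)\equiv\im\epsilon(x)-|\im\beta(x)|\ge0 .
\]
The current $j=|\phi_-|^2-|\phi_+|^2$ then satisfies
\begin{equation}
j'=2\im\epsilon\,|\phi|^2-4\im\beta\,\im(\phi_-^*\phi_+)\ge2d\,j .
\end{equation}
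This inequality applies to the second column of $M$. Because ${\cal G}$ is symmetric, it also applies to the second row as a function of $-y$. Both $|M_{22}|^2-|M_{12}|^2$ and $|M_{22}|^2-|M_{21}|^2$ are thus at least $\exp(2\int_y^xd)$, and
\begin{equation}
|t|^2\le\exp\Big[-2\int_y^xd(x')dx'\Big],\qquad |r|,|\tilde r|<1 .
\label{eq:damp}
\end{equation}
As $M_{22}\ne0$, the three amplitudes depend holomorphically on the potentials in this region. For real $\beta$, Eqs.~(\ref{eq:tF}) and (\ref{eq:damp}) also give $\re F\ge0$.

\subsection{Inclusion of a white vector potential}

A real white noise added to $\beta$ conserves $j$, so Eq.~(\ref{eq:damp}) is unchanged. We still define $F$ by Eq.~(\ref{eq:tF}). It\^o's formula gives
\begin{equation}
F=\int\Big[\beta r+\frac g2(1-r^2)\Big]dx+\sqrt g\int r\,dB,
\label{eq:ito}
\end{equation}
where $B$ is a standard Brownian motion.

To average the first integrand over $B$, we use the backward Kolmogorov equation. If the initial value of $r$ at $y$ is $\rho$ instead of zero, its value at $x$ is $r+t^2\rho/(1+\tilde r\rho)$. Adding a layer of thickness $dy$ on the left produces a $\rho$ with $\langle\rho\rangle=\beta(y)dy$ and $\langle\rho^2\rangle=g\,dy$, independent of the white noise in $[y,x]$. Expanding to second order in $\rho$, we see that the mean of $\beta(x)r-gr^2/2$ increases by the mean of $Q\,dy$, where
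\begin{equation}
Q(y,x)=t^2\Big\{[\beta(x)-gr][\beta(y)-g\tilde r]-\frac{g^2}2t^2\Big\}.
\end{equation}
For $g=0$, this is the integrand of Eq.~(\ref{eq:F}). Stationarity now gives, for all $g\ge0$,
\begin{equation}
\langle F(0,L)\rangle=\frac{gL}2+\int_0^L(L-X)\,c(X)\,dX,
\label{eq:meanF}
\end{equation}
with $c(X)=\langle Q(0,X)\rangle$. If $c$ is integrable, it follows that
\begin{equation}
\frac1\xi=2\re\Omega,\qquad \Omega=\frac g2+\int_0^\infty c(X)\,dX .
\label{eq:Omega}
\end{equation}
By Eq.~(\ref{eq:damp}), $|Q|/|t|^2$ is bounded by a random variable that does not involve $\epsilon$ and whose mean is at most
\begin{equation}
P=\big(\langle|\beta|^2\rangle^{1/2}+g\big)^2+g^2/2 .
\end{equation}

\subsection{Disorder average and a sharp bound}

It remains to show that $c$ decays. This cannot come from $|t|^2$, which need not be small on the scale $\ell$. It comes from the fluctuating phase of $t^2$.

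Let $Z$ be a centered variable of variance $v>0$ that is jointly Gaussian with $w$ and independent of the other fields. Suppose that $h(x)=\langle w(x)Z\rangle$ is nonnegative on $[0,X]$. We write $w=w_\perp+hZ/v$, where $w_\perp$ is independent of $Z$, and fix everything except $Z$. For real $\beta$ and $\im\epsilon\ge0$, Eq.~(\ref{eq:damp}) shows that $Q$ is bounded and holomorphic in $\im Z\le0$. We may therefore move the Gaussian integration contour from $Z$ to $Z-iv$. The result is
\begin{equation}
c(X)=e^{v/2}\big\langle e^{iZ}\,Q[\epsilon+ih]\big\rangle ,
\label{eq:shift}
\end{equation}
where the square brackets indicate the potential used on $[0,X]$. For real $\epsilon$, Eq.~(\ref{eq:damp}) then yields
\begin{equation}
|c(X)|\le P\exp\Big(\frac v2-2\int_0^Xh\,dx\Big).
\label{eq:gain}
\end{equation}
The gain in the exponent is linear in the shift, while the cost is quadratic.

Under Condition A, we choose $Z=2\int_0^Xw\,dx$. Then $v=4V(X)$, and $h$ is equal to
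\begin{equation}
h_X(x)=V'(x)+V'(X-x)\ge0,
\end{equation}
whose integral is $2V(X)$. Consequently,
\begin{equation}
|c(X)|\le P\,e^{-2V(X)},\qquad \big|\xi^{-1}-g\big|\le2P\ell .
\label{eq:cA}
\end{equation}
For $g=0$, we obtain the first main result:
\begin{equation}
\boxed{\ \xi\ge\frac1{2\langle\beta^2\rangle\,\ell}\ }
\label{eq:bound}
\end{equation}
\emph{at every energy, angle and disorder strength, and for every background.}

With this choice of $Z$, the factor $e^{iZ}$ cancels the phase $\exp(-2i\int w)$ in $t^2$. For $g=0$, Eq.~(\ref{eq:shift}) therefore gives the exact formula
\begin{align}
\frac1\xi=2\re\!\int_0^\infty\! &dX\,e^{2i\epsilon_0X-2V(X)}\nonumber\\
&\times\Big\langle\beta(0)\beta(X)\,e^{-2i\int_0^Xu\,dx}\,e^{-2F_X}\Big\rangle .
\label{eq:exact}
\end{align}
Here $F_X$ is $F(0,X)$ evaluated with $\epsilon+ih_X$, so that $|e^{-2F_X}|\le1$. The limit of an infinite sample has been replaced by an absolutely convergent integral over finite samples with the weight $e^{-2V}$.

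If $u=a=\epsilon_0=0$ and $\beta_0\to0$, then $F_X\to0$, and dominated convergence gives $2\beta_0^2\ell\xi\to1$. The constant in Eq.~(\ref{eq:bound}) is thus optimal for \emph{each} covariance satisfying Condition A.

\subsection{Analytic continuation}
\label{sec:cont}

We now assume Condition B. We fix $0<s<s'<s_0$ and choose $p_0$ such that $S\ge s'$ for $|p|\le p_0$. Then $w=w_1+w_2$ with independent Gaussian fields, where $w_1$ has spectrum $s'$ in this band and zero outside. If $h$ is real, rapidly decreasing and limited to the same band, the variable
\begin{equation}
Z=\frac1{s'}\int h\,w_1\,dx
\label{eq:Z}
\end{equation}
has $\langle w(x)Z\rangle=h(x)$ and $v=\int h^2dx/s'$.

Let $\chi\ge0$ be an even Schwartz function limited to this band, with $\int\chi\,dx=1$. We choose $R$ so that $\int_{-R}^R\chi\,dx\ge\sqrt{s/s'}$ and set
\begin{equation}
h(x)=2\sqrt{ss'}\int_{-R}^{X+R}\chi(x-y)\,dy .
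\end{equation}
Convolution with $\chi$ does not increase the $L^2$ norm. Hence
\begin{equation}
h\ge2s\ \ {\rm on}\ [0,X],\qquad v\le4s(X+2R).
\label{eq:hB}
\end{equation}
The right-hand side of Eq.~(\ref{eq:shift}) is now holomorphic in $(\epsilon_0,\beta_0)$ for $|\im\beta_0|<\im\epsilon_0+2s$. It defines the continuation of $c$, which by Eq.~(\ref{eq:damp}) obeys
\begin{equation}
|c(X)|\le Pe^{4sR}\exp\big[-2(s+\im\epsilon_0-|\im\beta_0|)X\big].
\label{eq:cB}
\end{equation}
Continuations obtained with different $s$ agree for real parameters, and hence wherever both are defined. We conclude that \emph{$\Omega$ is holomorphic in the region}
\begin{equation}
|\im\beta_0|<\im\epsilon_0+s_0 .
\label{eq:tube}
\end{equation}
For real parameters, Eqs.~(\ref{eq:meanF}) and (\ref{eq:cB}) also show that $-\langle\ln T\rangle=L/\xi+O(1)$.

\section{Necessary and sufficient condition for delocalization}
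\label{sec:deloc}

Under Condition B, \emph{the localization length is infinite if and only if $g=0$ and $\beta(x)\equiv0$ almost surely.} In terms of the original potentials, the second requirement reads
\begin{equation}
q+A(x)+f[E-U(x)]\equiv0 .
\label{eq:klein}
\end{equation}
Without background, this gives the angles $\theta_R$ (for $f=0$) and $\theta_S$ of Ref.~\onlinecite{kk}.

Sufficiency is immediate, since then $|t|=1$. For necessity, we suppose that $\re\Omega=0$ at some real $(\epsilon_0,\beta_0)$ and proceed in three steps. The letter $C$ denotes constants independent of $X$ and $L$.

\subsection{Response to a localized potential}

Let $c(X;\zeta)$ be the function in Eq.~(\ref{eq:shift}) with $\epsilon$ replaced by $\epsilon+\zeta(x)$, where $\zeta$ is deterministic and continuous. For $\im\zeta\ge-s/2$, the argument leading to Eq.~(\ref{eq:cB}) gives $|c(X;\zeta)|\le Ce^{-sX}$. The dependence on $\zeta$ is holomorphic, so Cauchy's estimate gives
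\begin{equation}
|c(X;\zeta)-c(X;0)|\le Ce^{-sX}\min\{1,\|\zeta\|\},
\label{eq:lip}
\end{equation}
where $\|\zeta\|$ is the maximum of $|\zeta|$ on $[0,X]$. With $\chi_y(x)=\chi(x-y)$, we define
\begin{equation}
\Delta(z)=\int_0^\infty\! dX\!\int_{-\infty}^\infty\! dy\,[c(X;z\chi_y)-c(X;0)] .
\end{equation}
Since $\chi(x)\le C/(1+x^2)$, the integral of $\min\{1,\|z\chi_y\|\}$ over $y$ is at most $X+C|z|^{1/2}$. Therefore $\Delta$ is holomorphic in a neighborhood of the half-plane $\im z\ge0$, and in this half-plane
\begin{equation}
|\Delta(z)|\le C(1+|z|^{1/2}).
\label{eq:growth}
\end{equation}
The derivative of $c(X;\zeta)$ at $\zeta=0$ is a bounded linear functional of $\zeta$, and $\int\chi_y\,dy=1$. It follows that
\begin{equation}
\Delta'(0)=\partial\Omega/\partial\epsilon_0 .
\label{eq:der}
\end{equation}

\subsection{Vanishing of the response}

We fix a real $z$ and write $F=F(0,L)$. Averaging the double integral of $Q$ and using stationarity, we find
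\begin{equation}
\int_{-L}^{2L}\!dy\,\big\langle F[\epsilon+z\chi_y]-F[\epsilon]\big\rangle=L\Delta(z)+O(1).
\label{eq:resp}
\end{equation}
Here we used Eq.~(\ref{eq:lip}), which also shows that the omitted values of $y$ contribute $O(1)$.

Let $Z_y$ be the variable in Eq.~(\ref{eq:Z}) with $h=\chi_y$. Adding $z\chi_y$ to $\epsilon$ is equivalent to reweighting the Gaussian measure by ${\cal E}_y=\exp(-zZ_y-z^2\langle Z_y^2\rangle/2)$. The real part of the left-hand side of Eq.~(\ref{eq:resp}) is thus $\langle J\,\re F\rangle$, where
\begin{equation}
J=\int_{-L}^{2L}({\cal E}_y-1)\,dy .
\end{equation}

The average of $\prod_{i=1}^6({\cal E}_{y_i}-1)$ is a sum over graphs on six vertices without isolated vertices. Each edge carries the factor $\exp(z^2\langle Z_{y_i}Z_{y_j}\rangle)-1$, which is a bounded and integrable function of $y_i-y_j$. Such a graph has at most three connected components, so $\langle J^6\rangle=O(L^3)$.

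On the other hand, $\re F\ge0$, and our supposition gives $\langle\re F\rangle=O(1)$. Equation (\ref{eq:ito}) gives $\langle|F|^2\rangle=O(L^2)$. By H\"older's inequality,
\begin{equation}
|\langle J\,\re F\rangle|\le\langle J^6\rangle^{1/6}\langle\re F\rangle^{2/3}\langle|F|^2\rangle^{1/6}=O(L^{5/6}).
\end{equation}
Comparing with Eq.~(\ref{eq:resp}) as $L\to\infty$, we obtain $\re\Delta(z)=0$ for all real $z$.

The reflection principle now extends $\Delta$ to an entire function obeying Eq.~(\ref{eq:growth}). By Liouville's theorem, it is constant. Equation (\ref{eq:der}) then gives $\partial\Omega/\partial\epsilon_0=0$ at the point under consideration.

\subsection{Positivity in the upper half-plane}

We keep $\beta_0$ fixed. Since $\re F\ge0$, we have $\re\Omega\ge0$ throughout $\im\epsilon_0\ge0$. If $\Omega$ were not constant, its first nonvanishing variation about our point would be of order $n\ge2$. The real part of such a term takes negative values in the upper half-plane, which is impossible. Hence $\Omega$ is a purely imaginary constant.

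Finally, we put $\epsilon_0=i\eta$ and let $\eta\to\infty$. Equation (\ref{eq:damp}) gives $|c|\le Pe^{-2\eta X}$, so $\Omega\to g/2$. This forces $g=0$ and $\Omega\equiv0$. For $g=0$, we have
\[
e^{2\eta X}c(X)=\big\langle\beta(0)\beta(X)\,e^{-2i\int_0^X(u+w)dx-2F}\big\rangle,
\]
with $\re F\ge0$ and $|F|\le\int_0^X|\beta|\,dx$. This expression is bounded by $\langle\beta^2\rangle$ and tends to $\langle\beta^2\rangle$ as $X\to0$, uniformly in $\eta$. Thus $2\eta\Omega\to\langle\beta^2\rangle$, and so $\langle\beta^2\rangle=0$. This completes the proof.

\section{Analytical expressions for the localization length}
\label{sec:form}

\subsection{Convergent series at arbitrary disorder strength}

We assume Condition B and take $u=a=g=0$. Then $\Omega=\beta_0^2\int_0^\infty\langle t^2\rangle dX$ is even in $\beta_0$. For real $\epsilon_0$, Eq.~(\ref{eq:tube}) shows that its Taylor series,
\begin{equation}
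\Omega=\sum_{N=1}^\infty\omega_N\,\beta_0^{2N},
\label{eq:taylor}
\end{equation}
converges at least for $|\beta_0|<s_0$.

To find the coefficients, we use $\int_0^Yc\,dX=\beta_0\langle\tilde r(0,Y)\rangle$, which follows from Eq.~(\ref{eq:r}). With $\Phi(x)=\int_0^x\epsilon\,dx'$, Eq.~(\ref{eq:ric}) becomes
\begin{equation}
\tilde r(y,Y)=\beta_0\int_y^Ye^{2i[\Phi(x)-\Phi(y)]}\,[1-\tilde r^2(x,Y)]\,dx .
\end{equation}
Iteration produces a multiple reflection series of Bremmer type.\cite{bremmer} The coefficient of $\beta_0^{2N-1}$ in $\tilde r(0,Y)$ is
\[
(-1)^{N-1}\!\int\exp\Big[2i\sum_{j=1}^{2N-1}(-1)^{j+1}\Phi(x_j)\Big]d^{2N-1}x,
\]
where the integral runs over the part of
\begin{equation}
D_N=\{x_1>x_2<x_3>\cdots<x_{2N-1},\ \ x_j>0\}
\end{equation}
in which all $x_j<Y$. This is verified by induction: cutting a sequence in $D_N$ at its lowest even-numbered point leaves the two sequences that represent $\tilde r^2$.

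For $|\beta_0|Y<1$, we have $|M_{22}e^{i\Phi(Y)}-1|\le\cosh1-1$ and $|M_{21}|\le\sinh1$ in every realization. The series may therefore be averaged term by term. The limit $Y\to\infty$ is uniform near $\beta_0=0$ by Eq.~(\ref{eq:cB}), so the Taylor coefficients converge as well. Performing the Gaussian average and putting $x_0=0$, we find
\begin{align}
\omega_N&=(-1)^{N-1}\!\int_{D_N}\!d^{2N-1}x\,\exp\Big[2i\epsilon_0\sum_{j}(-1)^{j+1}x_j\nonumber\\
&\qquad+2\!\!\sum_{0\le i<j\le2N-1}\!\!(-1)^{i+j}\,V(|x_i-x_j|)\Big].
\label{eq:omega}
\end{align}
In particular,
\begin{equation}
\omega_1=\int_0^\infty e^{2i\epsilon_0X-2V(X)}\,dX .
\label{eq:w1}
\end{equation}

These integrals converge absolutely. To see this, let $X=\max_jx_j$, and let $n(x)$ be the sum of $(-1)^{j+1}$ over those $j$ for which $x_j>x$. The modulus of the integrand is $\exp[-2\langle(\int_0^X nw\,dx)^2\rangle]$. The number $n(x)$ counts the runs of consecutive points lying above $x$, so $n\ge1$ on $(0,X)$. The inequality $\langle(\int_0^X nw\,dx-Z/2)^2\rangle\ge0$ and Eq.~(\ref{eq:hB}) then give
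\begin{equation}
\Big\langle\Big(\int_0^X nw\,dx\Big)^2\Big\rangle\ge\int_0^X nh\,dx-\frac v4\ge s(X-2R).
\label{eq:var}
\end{equation}

If $s_0=\infty$, as for a spectrum $S\propto|p|^{-\mu}$ at small $p$ with $0<\mu<1$, the region (\ref{eq:tube}) is the whole space. In that case, \emph{Eq.~(\ref{eq:taylor}) converges for every $\beta_0$ and is already the exact solution.}

For finite $s_0$, we resum the series by a conformal map, a standard device in perturbation theory. We choose $0<\kappa<s<s_0$. The variable
\begin{equation}
\tau=\tanh\frac{\pi\beta_0}{4\kappa}
\end{equation}
maps the strip $|\im\beta_0|<\kappa$ onto the unit disk. Equation (\ref{eq:cB}) holds for $\langle t^2\rangle$ with $P$ replaced by 1. Hence $|\Omega/\beta_0^2|\le\Lambda$ in the strip, where $\Lambda=e^{4sR}/[2(s-\kappa)]$. Expanding in $\tau$, we obtain the second main result:
\begin{equation}
\boxed{\ \frac1\xi=2\beta_0^2\sum_{n=0}^\infty\re b_n\,\tanh^{2n}\!\Big(\frac{\pi\beta_0}{4\kappa}\Big)\ }
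\label{eq:series}
\end{equation}
\emph{for all real $\epsilon_0$ and $\beta_0$ and every disorder strength.} The coefficients are the finite sums
\begin{equation}
b_n=\sum_{N=0}^n\omega_{N+1}\Big(\frac{4\kappa}\pi\Big)^{2N}[\tau^{2n}]({\rm artanh}\,\tau)^{2N},
\end{equation}
where $[\tau^{2n}]$ extracts a Taylor coefficient. Cauchy's estimate gives $|b_n|\le\Lambda$. The error made by keeping the first $n$ terms of Eq.~(\ref{eq:series}) is therefore at most
\begin{equation}
2\beta_0^2\Lambda\,\frac{\tau^{2n}}{1-\tau^2},
\end{equation}
uniformly in $\epsilon_0$.

The constant $s_0$ in Eq.~(\ref{eq:tube}) cannot be increased. If $V(X)/X\to s_0<\infty$, Eq.~(\ref{eq:w1}) is the Laplace transform of a positive function, and it is singular at the boundary point $\epsilon_0=-is_0$ of its region of convergence.

As a check, we take $K=s_0\delta$. Equation (\ref{eq:omega}) gives
\[
\omega_1=\frac1{2(s_0-i\epsilon_0)},\quad
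\omega_2=\frac{-1}{8(s_0-i\epsilon_0)^2(2s_0-i\epsilon_0)} .
\]
These are the first two coefficients of the known white noise solution\cite{bocquet,cltt} $\Omega=\beta_0I_{\nu+1}(\beta_0/s_0)/I_\nu(\beta_0/s_0)$, where $\nu=-i\epsilon_0/s_0$. The complex zeros of $I_\nu$ show that resummation is needed in general when $s_0$ is finite.

\subsection{Strong disorder regime}
\label{sec:strong}

We now assume Condition A, still with $u=a=g=0$. Equations (\ref{eq:F}) and (\ref{eq:damp}) give $|F_X|\le\beta_0^2X^2/2$. Because $\re F_X\ge0$, we have $|e^{-2F_X}-1|\le\beta_0^2X^2$. Inserting this into Eq.~(\ref{eq:exact}), we obtain
\begin{equation}
\Big|\frac1\xi-2\beta_0^2\,\re\omega_1\Big|\le2\beta_0^4\int_0^\infty X^2e^{-2V(X)}dX ,
\label{eq:strong}
\end{equation}
uniformly in $\epsilon_0$.

Let $w=\lambda w_*$ and $V=\lambda^2V_*$, where $V_*(X)\simeq X^\alpha$ as $X\to0$ and $0<\alpha\le2$. Monotonicity and $\ell<\infty$ imply that $e^{-2V}$ is bounded by $\ell/X$. For any fixed $X_0>0$, the range $X>X_0$ thus contributes to the integrals in Eq.~(\ref{eq:strong}) an amount that is exponentially small in $\lambda^2$. Rescaling the remaining range gives, at fixed $\epsilon_0$ and $\beta_0\ne0$,
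\begin{equation}
\frac1\xi\simeq2\beta_0^2\,\Gamma\Big(1+\frac1\alpha\Big)(2\lambda^2)^{-1/\alpha},\qquad\lambda\to\infty .
\label{eq:alpha}
\end{equation}
White noise has $\alpha=1$, and we recover the law $\xi\simeq\lambda^2/\beta_0^2$ of Ref.~\onlinecite{kk}. A potential with finite variance $\sigma^2=\langle w^2\rangle$ has $\alpha=2$ and $\lambda=\sigma$, so that
\begin{equation}
\xi\simeq\sqrt{\frac2\pi}\,\frac{\sigma}{\beta_0^2}.
\label{eq:linear}
\end{equation}
This expression does not depend on the correlation length or on the shape of $K$.

The same method applies when all terms are large together. We keep $g=0$ and Condition A, restore the background, and put $\epsilon=\lambda\epsilon_*(x)$ and $\beta=\lambda\beta_*(x)$. We assume that $u_*$ and $w_*$ have finite variances and are continuous in mean square. Then
\begin{equation}
\lim_{\lambda\to\infty}\frac1{\lambda\xi}=2\Big\langle\sqrt{\max\{\beta_*^2-\epsilon_*^2,0\}}\Big\rangle .
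\label{eq:lda}
\end{equation}
This is the local decay rate expected from a semiclassical argument, and we can prove it as follows.

We set $X=x/\lambda$. The rescaled potentials converge in $L^1[0,x]$, in the mean, to their values at the origin. Hence $\lambda^{-2}c(x/\lambda)\to\langle\beta_*^2t_*^2(x)\rangle$, where $t_*$ is the amplitude of a uniform slab. Equation (\ref{eq:cA}) and the tail estimate above allow us to integrate this limit over $x$.

They also bound the limit by $\langle\beta_*^2\rangle\exp(-2\langle w_*^2\rangle x^2)$. This bound remains valid if $i\eta$ with $\eta>0$ is added to $\epsilon_*$, so the integral is continuous as $\eta\to0$. For $\eta>0$, we may integrate before averaging. Equation (\ref{eq:r}) and the fixed point of Eq.~(\ref{eq:ric}) give
\[
\int_0^\infty\beta_*^2t_*^2\,dx=i\epsilon_*+\sqrt{\beta_*^2-\epsilon_*^2},
\]
where the root has a positive real part. The modulus of this quantity is at most $|\beta_*|$. Taking the real part and letting $\eta\to0$ yields Eq.~(\ref{eq:lda}).

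\section{Results}
\label{sec:res}

\subsection{Incident angle dependence}

Under Condition B, $1/\xi$ is a real analytic function of the angle and the energy, and it vanishes only where Eq.~(\ref{eq:klein}) holds. There is no mobility edge, even for band-limited disorder, where the Born approximation vanishes over entire intervals. Superlattice resonances such as those of Ref.~\onlinecite{zhao} acquire a finite localization length as soon as any Gaussian component satisfying Condition B is added.

Without background and with $g=0$, the behavior near the Klein angle is $1/\xi\simeq2\beta_0^2\,\re\omega_1$. The coefficient is strictly positive. Indeed, $e^{-V(|X|)}=\langle\exp(i\sqrt2\int_0^Xw\,dx)\rangle$ is a positive definite function, and it decays exponentially by Eq.~(\ref{eq:var}). Its Fourier transform is therefore nonnegative and analytic, with at most isolated zeros. The quantity $\re\omega_1$ is proportional to the convolution of this transform with itself. The law $\xi\propto(\theta-\theta_S)^{-2}$, which was checked numerically at intermediate white noise strengths in Ref.~\onlinecite{kk}, thus holds for every covariance satisfying Condition B.

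\subsection{Disorder dependence}

For white noise, Eq.~(\ref{eq:bound}) says that the strong disorder formulas of Ref.~\onlinecite{kk}, for scalar disorder and for $|f|<1$, are lower bounds on $\xi$ at all disorder strengths.

To see the effect of a correlation length $l$, we take $K=\sigma^2e^{-|x|/l}$ and $f=A=0$. With $m=4\sigma^2l^2$, we have $2V=m(X/l-1+e^{-X/l})$, and Eq.~(\ref{eq:w1}) gives
\begin{equation}
\omega_1=l\,e^{m}m^{-(m-2i\epsilon_0l)}\,\gamma(m-2i\epsilon_0l,\,m),
\end{equation}
where $\gamma$ is the lower incomplete gamma function. We introduce the equivalent white noise strength $g_u=2\sigma^2l/k$. When $|\epsilon_0|\ell$ and $|q|\ell$ are small, Eq.~(\ref{eq:strong}) yields
\begin{equation}
k\xi\,\sin^2\theta\simeq
\begin{cases}
g_u,&\sigma l\ll1,\\[2pt]
\sqrt{g_u/(\pi kl)},&\sigma l\gg1 .
\end{cases}
\end{equation}
The two expressions cross at $g_u=1/(\pi kl)$. For graphene with $E=20$ meV and $l=10$ nm, we have $kl\approx0.3$, so the crossing is at $g_u\approx1$. For these parameters, the strong disorder regime follows the square-root law.

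Equation (\ref{eq:cA}) also describes the effect of an independent random vector potential. As the scalar disorder grows, $\ell\to0$ and $1/\xi\to g$. Strong scalar disorder thus removes the localization caused by a vector potential of finite variance, but not that caused by a white one.

\subsection{Energy dependence}

We take $f=A=u=0$ and a fixed angle $\theta\ne0$. Then $\beta_0=E\sin\theta$ and $\epsilon_0=E-U_0$. Under Condition B, Eq.~(\ref{eq:taylor}) gives, as $E\to0$,
\begin{equation}
\frac1\xi\simeq2E^2\sin^2\theta\int_0^\infty\cos(2U_0X)\,e^{-2V(X)}dX .
\end{equation}
The low-energy law $\xi\propto E^{-2}$ of Ref.~\onlinecite{kk} therefore survives in the presence of correlations, with an explicit positive coefficient for every $U_0$.

\subsection{Conductance of a finite strip}

Our estimates also apply at finite length. Let $f=A=g=0$, and assume Condition A. Equations (\ref{eq:meanF}) and (\ref{eq:cA}) give $-\langle\ln T\rangle\le2q^2\ell L$, and hence $\langle T\rangle\ge\exp(-2q^2\ell L)$ by Jensen's inequality. For a wide strip of width $L_y$ between heavily doped leads, the Landauer formula then gives
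\begin{equation}
\langle G\rangle=\frac{4e^2}h\frac{L_y}{2\pi}\int\langle T\rangle\,dq\ \ge\ \frac{4e^2}h\frac{L_y}{\sqrt{8\pi\ell L}},
\end{equation}
where $h$ now denotes Planck's constant. An $L^{-1/2}$ dependence was obtained in Refs.~\onlinecite{titov,sanjose} from approximate and numerical calculations. Here it appears as a rigorous lower bound at every energy and length.

\section{Conclusion}
\label{sec:conc}

We have extended the theory of Ref.~\onlinecite{kk}, and the exact white noise solutions related to it, to correlated Gaussian disorder. The inverse localization length is an absolutely convergent integral of the averaged squared transmission amplitude. From this representation, we have derived a sharp bound in terms of the dephasing length, a necessary and sufficient condition for delocalization, and a series that converges at all angles, energies and disorder strengths. We have also shown that the growth of $\xi$ with strong disorder is determined by the short-distance behavior of the covariance. This growth is linear in the amplitude for any potential of finite variance that satisfies Condition A.

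The results have three limitations. They require a Gaussian component with $|f|<1$, so purely vector disorder and the case $|f|\ge1$ are not covered. The explicit series has been derived without background, and its coefficients are multiple integrals that we do not evaluate in closed form in general. Finally, our error bound for the series decreases slowly when $|\beta_0|\gg s_0$, where weak disorder expansions remain the more practical tool.

\end{document}
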